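\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\Ok{{\mathcal O}}
\def\trdeg{\operatorname{trdeg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Analytic spread and effective membership]{Analytic spread and effective membership in polynomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a global effective version of the Brian\c con-Skoda theorem in its sharp form, where the exponent is the analytic spread. We also prove a Max Noether theorem for arbitrary generators of a local complete intersection. For generators of degree $d$ in $\C^n$ the degree bound is of order $d^{O(n)}$. The first result depends on the characteristic: in every positive characteristic the optimal exponent of $d$ grows quadratically with $n$.
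\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be the ideal generated by polynomials $F_1,\ldots,F_m$ in $\C^n$ of maximal degree $d\ge1$, and let $Z$ be its zero set. Given $\Phi$ in $I$, we look for a representation
\begin{equation}\label{rep}
\Phi=\sum_jF_jQ_j
\end{equation}
of low degree. Hermann, \cite{He}, gave a bound that is doubly exponential in $n$, and Mayr and Meyer, \cite{MM}, showed that such growth does occur. If $Z$ is empty, on the other hand, the correct order is $d^n$, by the work of Brownawell, \cite{Br}, and Koll\'ar, \cite{Ko}.

There are two main situations in which a bound of this size survives when $Z$ is not empty. With $\mu=\min(m,n)$, the following holds, see Hickel, \cite{Hi}, Ein and Lazarsfeld, \cite{EL}, and, for this formulation, Andersson and G\"otmark, \cite{AG}.

\smallskip
{\it If $|\Phi|\le C|F|^\mu$ locally in $\C^n$, or if $\Phi\in I$ and $Z$ has codimension $m$, then \eqref{rep} can be solved with $\deg(F_jQ_j)\le\deg\Phi+O(d^\mu)$.}
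\smallskip

In \cite{AG} the solutions are given by an integral formula, and \cite{AW} treats singular ambient varieties. Both hypotheses involve the number of generators, and so they are not conditions on the ideal. The local Brian\c con-Skoda theorem, \cite{BS}, has a sharper form that is intrinsic. Let $X\subset\C^n\times\P^{m-1}$ be the blowup of $I$, i.e., the closure of the graph of $[F_1:\cdots:F_m]$. For $1\le\ell\le n$ we say that $I$ has {\it analytic spread at most $\ell$} if
\begin{equation}\label{spread}
\dim X_x\le\ell-1\quad\text{for every fiber } X_x,\ x\in\C^n.
\end{equation}
Then the integral closure $\overline{I^\ell}$ is contained in $I$, see \cite{LT}, \cite{LS}. Condition \eqref{spread} always holds with $\ell=\mu$, but $\ell$ can be much smaller. Our first result makes this form of the theorem effective.

\begin{thm}\label{bs}
Assume that $I$ has analytic spread at most $\ell$ and that
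\begin{equation}\label{size}
|\Phi|\le C|F|^\ell
\end{equation}
locally in $\C^n$. Then there is a solution to \eqref{rep} with
\begin{equation}\label{bound}
\deg(F_jQ_j)\le\deg\Phi+2(2n^2)^n\,d^{\,n+\ell}.
\end{equation}
\end{thm}

The exponent in \eqref{size} is the exact threshold. If it is lowered by any $\epsilon>0$, then the degrees can be doubly exponential even though $\Phi\in I$, see Example~\ref{threshold}. Our method also extends the theorem of Max Noether type in \cite{AG}.

\begin{thm}\label{lci}
Assume that $I$ is generated by a regular sequence of length $\ell$ locally at each point of $Z$. Then every $\Phi\in I$ has a representation \eqref{rep} that satisfies \eqref{bound}.
\end{thm}

In neither theorem is anything assumed about $m$, about reducedness, or about the zeros at infinity.

\begin{remark}
Single exponential bounds under complete intersection hypotheses go back to \cite{BY} and \cite{DFGS}, and reductions of ideals were used for membership problems in \cite{Am}. Patching local reductions by means of Koll\'ar's theorem gives a bound of the form $d^{O(n^2)}$, cf.\ Theorem~\ref{charp}~(ii). The content of \eqref{bound} is that the exponent is linear in $n$, as in the Nullstellensatz.
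\end{remark}

The theorems of Koll\'ar and Hickel, as well as the inclusion $\overline{I^\ell}\subset I$, hold over every field. It is therefore natural to expect the same of Theorem~\ref{bs}, with \eqref{size} read as $\Phi\in\overline{I^\ell}$. This is false.

\begin{thm}\label{charp}
Let the ground field $\Bbbk$ be algebraically closed of characteristic $p>0$.

\smallskip
\noindent (i) Let $n=6h+1$ and $\ell=3h$, $h\ge1$. There is a constant $c>0$ with the following property. For arbitrarily large $d$ there are polynomials $F_1,\ldots,F_{\ell+1}$ of degree at most $d$, whose ideal $I$ has analytic spread at most $\ell$, and a polynomial $\Phi\in\overline{I^\ell}$ of degree at most $nd$, such that every solution to \eqref{rep} has
$$
\max_j\deg Q_j\ge c\,d^{\,(n-1)^2/12}.
$$

\noindent (ii) For any $n$, if $I$ has analytic spread at most $\ell$ and $\Phi\in\overline{I^\ell}$, then there is a solution with
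$$
\deg(F_jQ_j)\le\deg\Phi+\ell d^\ell+\max(3,\ell d^{2\ell})^n.
$$
\end{thm}

Let $\beta(n)$ be the infimum of all $\beta$ such that Theorem~\ref{bs} holds, for all $\ell$, with a bound $\deg\Phi+Cd^\beta$, where $C$ may depend on $n$ and on the field. Together with Example~\ref{mp}, the theorems give
\begin{align*}
n&\le\beta(n)\le2n &&\text{over }\C,\\
3\lfloor(n-1)/6\rfloor^2&\le\beta(n)\le2n^2&&\text{in characteristic } p.
\end{align*}
Thus the order of growth of $\beta(n)$ is determined in both cases, and it depends on the characteristic. We do not know the exact value of $\beta(n)$, nor whether Theorem~\ref{lci} holds in characteristic $p$.

\smallskip
The proofs start from $\ell$ generic linear combinations of the $F_j$. These vanish on $Z$ and on a residual, or polar, variety. By \eqref{spread} no point lies on all the polar varieties, and we must estimate how fast they can approach each other at infinity. This is a question about a whole family of varieties, and elimination theory gives $d^{O(n^2)}$. In Section~\ref{sep} we show that in characteristic zero the extremal valuations are determined by at most $n$ derivatives with respect to the parameters of the family. A single application of Bezout's theorem then suffices.

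\section{The basic setup}\label{setup}

We use homogeneous coordinates $(z_0,\ldots,z_n)$ on $\P^n$, with $z_0=0$ at infinity, and we measure forms in the pointwise Fubini-Study norm. For standard facts about integral closure we refer to \cite{HS}. In particular, \eqref{size} is equivalent to $\Phi\in\overline{I^\ell}$, and integral dependence on an ideal can be tested on the exceptional divisors of its normalized blowup. By Bezout's inequality we mean the version in \cite{Fu}, Example~12.3.1, which allows excess components. Throughout the paper
$$
\delta=d^\ell.
$$

The next proposition collects what we need from \cite{AG}. Part (i) is contained in Theorems~1.2 and~1.3 there, combined with Hickel's estimate $\nu_\infty\le d^\ell$. Part (ii) follows from Sections~2 and~3 there, see also \cite{A}, since $z_0^{nM}$ annihilates the residue current of the Koszul complex and $nM\ge(n+1)D$.

\begin{prop}\label{known}
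(i) Let $G_1,\ldots,G_\ell$, $\ell\le n$, be polynomials of degree at most $d$ in $\C^n$. Assume either that $\Psi\in\overline{(G)^\ell}$, or that $\Psi\in(G)$ and $\{G=0\}$ has codimension at least $\ell$. Then $\Psi=\sum G_jQ_j$ with $\deg(G_jQ_j)\le\deg\Psi+\ell\delta$.

\smallskip
\noindent (ii) Let $u_i$ be finitely many polynomials of degree at most $D$ whose $D$-homogenizations satisfy $|z_0|^M\le C|u|$ on $\P^n$, for some integer $M\ge2D$. Then $1=\sum u_iv_i$ with $\deg(u_iv_i)\le nM$.
\end{prop}

For an $\ell\times m$ matrix $a$, let $G^a=aF$ be the corresponding $\ell$-tuple of linear combinations of the $F_j$. The {\it polar variety} $Y_a$ is the Zariski closure of $\{G^a=0\}\setminus Z$. We say that $a$ is generic if it belongs to a sufficiently small nonempty Zariski open set. For generic $a$ each $G^a_j$ has degree $d$. The following lemma is of a standard kind, and holds over any algebraically closed field.

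\begin{lma}\label{polar}
For generic $a$, the variety $Y_a$ is empty or has pure codimension $\ell$ and degree at most $\delta$. Moreover, the following holds for each polynomial $u$ that vanishes on $Y_a$.

\smallskip
\noindent (i) $u^\delta I\subset\overline{(G^a)}$. In characteristic zero, $uI\subset\overline{(G^a)}$.

\smallskip
\noindent (ii) If the characteristic is zero and $I$ is as in Theorem~\ref{lci}, then $\{G^a=0\}$ has codimension at least $\ell$ and $uI\subset(G^a)$.
\end{lma}

\begin{proof}
Let $X^+$ be the normalization of $X$ and let $E\subset X^+$ be the divisor of $I$. Locally on $X^+$ we have $F=f^0F'$, where $f^0$ defines $E$ and $F'$ has no zeros. For generic $a$, the zero set $Y'$ of $G'=aF'$ has pure codimension $\ell$ and meets $E$ in codimension at least $\ell+1$. Hence no component of $Y'$ lies in $E$, and the generic points of $Y'$ are those of $Y_a$. By Bezout's inequality, $\deg Y_a\le\delta$, and $(G')$ has colength at most $\delta$ at each of these points. Thus $u^\delta\in(G')$ there. In characteristic zero the colength is $1$ by Bertini's theorem, so $u\in(G')$ there.

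The normalized blowup of $X^+$ along $(G')$ has fibers of dimension at most $\ell-1$. Each of its exceptional divisors therefore maps onto a component of $Y'$. It follows that $u^\delta$, respectively $u$, is integral over $(G')$ on all of $X^+$. Multiplying by $f^0$ we get (i).

In case (ii), $\{G^a=0\}=Z\cup Y_a$ has pure codimension $\ell$ or is empty. So $(G^a)$ is unmixed, and it is enough to check the inclusion at the generic points. We have done this for $Y_a$. Fix a point on each component of $Z$. By Nakayama's lemma, $G^a$ generates $I$ near these points if $a$ is generic, and (ii) follows.
\end{proof}

\section{Separation of the polar varieties}\label{sep}

In this section the ground field is $\C$ and we assume \eqref{spread}. Let
$$
N=2\delta\,(2n^2d)^{n-\ell}.
$$
Our aim is the following \L ojasiewicz inequality.

\begin{prop}\label{loj}
There are finitely many generic matrices $a^i$ and polynomials $u_i$ of degree at most $\delta$, with $u_i=0$ on $Y_{a^i}$, whose $\delta$-homogenizations satisfy
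$$
|z_0|^{\delta(N+1)}\le C|u|\quad\text{on }\P^n.
$$
\end{prop}

We begin with two lemmas on valuations. Let $K$ be a finitely generated extension of $\C$, let $a$ be a finite tuple of indeterminates, and let $L$ be a finite extension of $K(a)$. The partial derivatives with respect to $a$ extend uniquely to $K$-linear derivations of $L$. We write $\partial$ for any one of them, and $\partial^\alpha$ for their compositions.

All valuations are trivial on $\C$, and they may have any rank unless they are called discrete. A valuation $v$ of $L$ is {\it Gaussian} if the value of each polynomial in $K[a]$ is the least value of its coefficients. Then $v$ is trivial on $\C(a)$. Its residue field $\tilde L$ is algebraic over $\tilde K(a)$, where $\tilde K$ is the residue field of $K$, and $a$ is algebraically independent over $\tilde K$. Each valuation of $K$ has a Gaussian extension.

\begin{lma}\label{der}
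If $v$ is Gaussian and discrete, then $v(\partial y)\ge v(y)$ for all $y\in L$.
\end{lma}

\begin{proof}
The inequality is clear on $K[a]$. Hence it holds on $K(a)$ and on its completion. Let $\Ok$ be the valuation ring of this completion; it has a uniformizer $\pi_0\in K$. The derivation extends uniquely to the completion of $L$, and on $L$ it agrees with the given one.

Since the residue characteristic is zero, the valuation ring of the completion of $L$ has the form $\Ok[\theta,\pi]$. Here $\theta$ is a root of a monic polynomial $f$ over $\Ok$ such that $f'(\theta)$ is a unit, and $\pi$ is a uniformizer with $\pi^e=\epsilon\pi_0$ for some unit $\epsilon$ of $\Ok[\theta]$. Differentiating these two equations we find that $\partial\theta$ and $\partial\pi/\pi=\partial\epsilon/(e\epsilon)$ belong to $\Ok[\theta]$. Thus $\partial$ preserves $\Ok[\theta,\pi]$. The lemma follows, since each $y\ne0$ is a unit times a power of $\pi$.
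\end{proof}

In particular the $\partial$ induce derivations of $\tilde L$. Their field of constants $\Gamma$ is the algebraic closure of $\tilde K$ in $\tilde L$, and so $a$ is algebraically independent over $\Gamma$.

Now fix a finite set $S\subset L$ such that $S\cap K$ generates the field $K$ over $\C$. Call a valuation of $L$ {\it admissible} if it is Gaussian and nonnegative on $S$. The next lemma is the main step.

\begin{lma}\label{key}
Let $r=\trdeg_\C K-1$. Assume that $b\in K$ has negative value at some admissible valuation. Then there is a discrete admissible valuation $v$ with $v(b)<0$ such that $r$ of the elements
$$
\partial^\alpha y,\qquad y\in S,\quad|\alpha|\le r-1,
$$
have residues that are algebraically independent over $\C(a)$.
\end{lma}

\begin{proof}
Let $A$ be the ring of all elements of $K$ that are nonnegative at every admissible valuation. We first show that $A$ is a Krull domain. With new indeterminates $\lambda$, consider the norm
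$$
{\mathcal N}=\prod_\sigma\Big(\lambda_0+\sum_{y\in S}\lambda_y\,\sigma y\Big),
$$
where $\sigma$ runs over the $K(a)$-embeddings of $L$ in an algebraic closure $\Omega$ of $K(a)$. After multiplication by a common denominator, ${\mathcal N}$ is a polynomial in $(a,\lambda)$ with coefficients in $K$.

Given a valuation $v_0$ of $K$, extend it to $K(a)$ by the Gauss rule, and then to a valuation $v$ of $\Omega$. The Gaussian extensions of $v_0$ to $L$ are the valuations $v\circ\sigma$. To reduce a polynomial in $\Omega[\lambda]$, we divide it by a coefficient of least value and take residues. This operation is multiplicative up to nonzero scalars. The reduction of the factor of ${\mathcal N}$ with index $\sigma$ involves $\lambda_0$ precisely when $v\circ\sigma$ is nonnegative on $S$. Hence $v_0$ has an admissible extension if and only if the least value of the $K$-coefficients of ${\mathcal N}$ is attained at a monomial that contains $\lambda_0$.

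For each nonzero coefficient $c$ of such a monomial, let $A_c$ be the normalization of the $\C$-algebra generated by $S\cap K$ and the quotients $c'/c$, where $c'$ runs over all coefficients of ${\mathcal N}$. We have shown that $v_0$ has an admissible extension if and only if it is nonnegative on some $A_c$. Therefore
$$
A=\bigcap_cA_c.
$$
This is a finite intersection of normal affine algebras, and it contains $S\cap K$. So $A$ is a Krull domain with fraction field $K$. By \cite{Ma}, Theorem~12.3, $A$ is the intersection of its localizations at primes of height one, and each of these is a localization of some $A_c$ at a prime of height one.

Choose such a prime $\mathfrak p\subset A$ with $b\notin A_{\mathfrak p}$. The valuation of $A_{\mathfrak p}$ has an admissible extension $v$, which is discrete. The residue field $\tilde K$ is the fraction field of $A/\mathfrak p$, and it has transcendence degree $r$ over $\C$. Let $\D\subset\tilde L$ be the field generated over $\C(a)$ by the residues of all $\partial^\alpha y$, $y\in S$. These residues are defined by Lemma~\ref{der}, and $\D$ is stable under the derivations.

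\smallskip
\noindent{\bf Claim:} $\tilde L$ is algebraic over $\D$.
\smallskip

Let $\Gamma'=\Gamma\cap\D$. It is classical, \cite{Kol}, that $\D$ and $\Gamma$ are linearly disjoint over $\Gamma'$. Indeed, suppose that $\gamma_i\in\Gamma$ are linearly independent over $\Gamma'$ and that $\sum y_i\gamma_i=0$ is a shortest relation over $\D$, with $y_1=1$. Differentiation then shows that all $y_i$ lie in $\Gamma'$, which is absurd. Each element of $\D$ satisfies, together with $a$, a polynomial relation over $\Gamma$, and hence also one over $\Gamma'$. Thus $\D$ is algebraic over $\Gamma'(a)$.

Suppose that some $g\in A$ has a residue $\tilde g$ that is transcendental over $\Gamma'$. Take a valuation of $\Gamma$ that is trivial on $\Gamma'$ and negative at $\tilde g$. Extend it to $\Gamma(a)$ by the Gauss rule, and then to a valuation $\nu$ of $\tilde L$. Since $\nu$ is trivial on $\Gamma'(a)$, it is trivial on $\D$. Let $v^*$ be the composite of $v$ and $\nu$, i.e., the valuation of $L$ whose ring is the preimage of the ring of $\nu$ under the residue map of $v$. It is Gaussian, because both $v$ and $\nu$ obey the Gauss rule. It is nonnegative on $S$, because the residues of $S$ lie in $\D$. So $v^*$ is admissible and $v^*(g)<0$, contrary to the definition of $A$. It follows that $A/\mathfrak p$, and hence $\tilde K$, is algebraic over $\Gamma'$. This proves the claim.

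\smallskip
Finally, let $\D_{-1}=\C(a)$, and let $\D_j$ be generated over $\C(a)$ by the residues of $\partial^\alpha y$ with $|\alpha|\le j$. If $\D_j$ is algebraic over $\D_{j-1}$, then the algebraic closure of $\D_{j-1}$ in $\tilde L$ is stable under the derivations, and so it contains $\D$. Hence the transcendence degree of $\D_j$ over $\C(a)$ increases strictly until it reaches $r$. In particular it equals $r$ for $j=r-1$.
\end{proof}

We now return to the polar varieties, and let $a$ be an $\ell\times m$ matrix of indeterminates. The set
$$
W=\{(z,a);\ z\notin Z,\ aF(z)=0\}
$$
is a vector bundle over $\C^n\setminus Z$, and so it is smooth and irreducible. If it does not dominate the space of matrices, then the generic $Y_a$ is empty, and Proposition~\ref{loj} holds with $u=1$. We may therefore assume that it does. The closure $Y$ of its generic fiber is then an integral affine variety over $\C(a)$, of dimension $n-\ell$ and degree at most $\delta$. Its function field is $L_0=\C(W)$.

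Write $z=(z_1,\ldots,z_\ell,w)$. After a generic linear change of coordinates in $\C^n$, the projective closure of $Y$ does not meet $\{z_0=w=0\}$. Then $z_1,\ldots,z_\ell\in L_0$ are integral over $\C(a)[w]$, and $[L_0:\C(a,w)]\le\delta$. By the Jacobian criterion,
$$
\Delta=\det(\partial G^a_j/\partial z_i)_{i,j\le\ell}
$$
is nonzero in $L_0$. Differentiate the identity $aF(z)=0$ with respect to an entry of $a$, keeping $w$ fixed. Cramer's rule shows that $\Delta\,\partial z_i$ is a polynomial of degree at most $\ell d$ in $z$, and the same degree bound holds for $\Delta$. By induction, for $|\alpha|\ge1$,
\begin{equation}\label{jets}
\partial^\alpha z_i=\frac{P_{i\alpha}(a,z)}{\Delta^{2|\alpha|-1}},\qquad
\deg_zP_{i\alpha}\le(2|\alpha|-1)\ell d.
\end{equation}

We introduce two more indeterminates. The first, $\tau$, will measure the distance to the hyperplane at infinity. The second, $s$, will measure how much $Y_a$ moves with $a$. Let
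$$
K=\C(w,\tau,s),\qquad L=L_0(\tau,s),
$$
and let $S$ consist of $\tau$, $s$, all $\tau w_j$, and all $(\partial z_i)/s$ with $i\le\ell$.

\begin{lma}\label{count}
Every admissible valuation of $L$ satisfies $v(s)\le Nv(\tau)$.
\end{lma}

\begin{proof}
Suppose not, and apply Lemma~\ref{key} to $b=\tau^N/s$, with $r=n-\ell+1$. We get an admissible valuation $v$ with value group $\Z$ such that
\begin{equation}\label{contra}
v(s)>Nv(\tau)\ge0.
\end{equation}
We also get elements $y_1,\ldots,y_r$ whose residues are algebraically independent over $\C(a)$. Since $s$ has residue zero, each of them is of the form $\tau$, $\tau w_j$, or $(\partial^\alpha z_i)/s$ with $1\le|\alpha|\le n$.

We first show that $v(\tau)\ge1$. Otherwise $v(w_j)\ge0$, and then $v(z_i)\ge0$ by integrality. Since $v(\partial z_i)\ge v(s)>0$, all coordinates of the residue $\tilde z$ of $z$ belong to the field of constants $\Gamma$. The $L$-point $(z,[F(z)])$ of $X$ specializes to an $\tilde L$-point $(\tilde z,\zeta)$ of $X$ with $a\zeta=0$. By \eqref{spread} and the semicontinuity of fiber dimension, the fiber $X_{\tilde z}\subset\P^{m-1}$ has dimension at most $\ell-1$. It is defined over $\Gamma$, whereas the entries of $a$ are algebraically independent over $\Gamma$. Hence the $\ell$ rows of $a$ have no common zero on $X_{\tilde z}$, and we have a contradiction.

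Next we bound $v(s)$. The valuation $v$ is trivial on $\C(a,y)$ and positive at $s$. Therefore $(y_1,\ldots,y_r,s)$ is a transcendence basis of $L$ over $\C(a)$, and $v(s)$ is the ramification index of $v$ over the $s$-adic valuation of $\C(a,y)(s)$. So
$$
v(s)\le[L:\C(a,y,s)].
$$
The right hand side is the degree of the rational map
$$
(y_1,\ldots,y_r)\colon Y\times{\mathbb A}^1_\tau\dashrightarrow{\mathbb A}^r
$$
over the field $\C(a,s)$. By \eqref{jets}, each equation $y_j=\text{const}$ has degree at most $2n^2d$ in $(z,\tau)$ after clearing denominators. At least one $y_j$ involves $\tau$, since $L_0(s)$ only has transcendence degree $r$ over $\C(a)$, and the corresponding equation has degree at most $2$. Bezout's inequality now gives
$$
v(s)\le2(2n^2d)^{r-1}\deg Y\le N.
$$
Since $v(\tau)\ge1$, this contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{loj}]
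Let $x=(x_1,\ldots,x_\ell,w)$, where $x_1,\ldots,x_\ell$ are new indeterminates, and put
\begin{equation}\label{norm}
P(a,\lambda,x)=c(a)\prod_\sigma\sum_{i=1}^\ell\lambda_i(x_i-\sigma z_i).
\end{equation}
Here $\sigma$ runs over the $\C(a,w)$-embeddings of $L_0$ in an algebraic closure. By the choice of coordinates, the homogeneous coordinate ring of $Y$ is integral over $\C(a)[z_0,w]$. Hence the product is a polynomial in $(\lambda,x)$ over $\C(a)$, of degree at most $\delta$ in $x$. We take $c(a)$ to be a common denominator of its coefficients. Clearly $P(a,\lambda,z)=0$ on $W$, and so each specialization $P(a,\lambda,\cdot)$ vanishes on the corresponding $Y_a$.

The specializations with generic $a$ span the same subspace of $\C[x]$ as the coefficients of $P$ with respect to $(a,\lambda)$. Choose a basis $u_i=P(a^i,\lambda^i,\cdot)$ of this space among them.

Let $v$ be the order of vanishing along a prime divisor in a normal modification of $\P^n$, considered as a valuation of $\C(x)$. The section $z_0$ vanishes there to order
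$$
e=\max\big(0,-v(x_1),\ldots,-v(x_n)\big).
$$
Extend $v$ to $\C(x,a)$ by the Gauss rule, and then to a finite extension that contains all the fields $\sigma L_0$. Put
$$
\rho_\sigma=\min_{i\le\ell}v(x_i-\sigma z_i).
$$
We claim that $\rho_\sigma\le Ne$, and we may assume that $\rho_\sigma>0$. Since $\partial x_i=0$, Lemma~\ref{der}, applied over the field $\C(x)$, gives $v(\sigma\partial z_i)\ge\rho_\sigma$. Adjoin $\tau$ and $s$, and extend $v$ monomially with $v(\tau)=e$ and $v(s)=\rho_\sigma$. Then $v\circ\sigma$ is an admissible valuation of $L$, and the claim follows from Lemma~\ref{count}.

By Gauss's lemma, applied to \eqref{norm},
$$
\min_iv(u_i)=\sum_\sigma\rho_\sigma\le\delta Ne.
$$
The $\delta$-homogenization of $u_i$ vanishes to order $v(u_i)+\delta e$, so one of these forms vanishes to order at most $\delta(N+1)e$. As the divisor was arbitrary, $z_0^{\delta(N+1)}$ is integral over the ideal sheaf that they generate. This is the desired inequality.
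\end{proof}

\section{Proofs of Theorems~\ref{bs} and \ref{lci}}

If $I$ is as in Theorem~\ref{lci}, then the fibers of $X$ over $Z$ are projective spaces of dimension $\ell-1$. Thus \eqref{spread} holds in both theorems, and we can treat them together.

\begin{proof}[Proof of Theorems~\ref{bs} and \ref{lci}]
Take $a^i$ and $u_i$ as in Proposition~\ref{loj}, and write $G^i=a^iF$. Apply Proposition~\ref{known}~(ii) to the polynomials $u_i^\ell$, with $D=\ell\delta$ and $M=\ell\delta(N+1)$. This gives
\begin{equation}\label{unity}
1=\sum_iu_i^\ell v_i,\qquad\deg(u_i^\ell v_i)\le n\ell\delta(N+1).
\end{equation}
In the situation of Theorem~\ref{bs}, Lemma~\ref{polar}~(i) shows that $u_i^\ell\Phi\in\overline{(G^i)^\ell}$. In the situation of Theorem~\ref{lci}, Lemma~\ref{polar}~(ii) shows that $u_i^\ell\Phi\in(G^i)$ and that $\{G^i=0\}$ has codimension at least $\ell$. In either case Proposition~\ref{known}~(i) gives
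\begin{equation}\label{pieces}
u_i^\ell\Phi=\sum_kG^i_kQ_{ik},\qquad
\deg(G^i_kQ_{ik})\le\deg u_i^\ell+\deg\Phi+\ell\delta.
\end{equation}
Hence
\begin{equation}\label{sol}
Q_j=\sum_{i,k}a^i_{kj}\,v_i\,Q_{ik}
\end{equation}
is a solution to \eqref{rep}. Since $\deg F_j\le d=\deg G^i_k$ and $N\ge2$,
$$
\deg(F_jQ_j)-\deg\Phi\le n\ell\delta(N+1)+\ell\delta\le2n^2\delta N.
$$
The last number equals $2(2n^2)^{n-\ell+1}d^{n+\ell}$, and \eqref{bound} follows.
\end{proof}

\begin{remark}
The solution \eqref{sol} is explicit in the sense of \cite{AG}. The $u_i$ are specializations of the norm \eqref{norm}. The polynomials $v_i$ in \eqref{unity} and $Q_{ik}$ in \eqref{pieces} are given, with the stated degrees, by the integral formula for the Koszul complex in Section~5 of that paper. No syzygies of $I$ are needed.
\end{remark}

\section{Examples and the proof of Theorem~\ref{charp}}

\begin{ex}\label{mp}
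The polynomials
$$
z_1^d,\quad z_2^d-z_1,\quad\ldots,\quad z_{n-1}^d-z_{n-2},\quad z_{n-1}z_n^{d-1}-1
$$
of Masser and Philippon, see \cite{Br}, have no common zero, and any representation of $1$ needs degree at least $d^n-d^{n-1}$. Since Theorems~\ref{bs} and \ref{lci} both apply when $Z$ is empty, the exponent of $d$ in \eqref{bound} cannot be less than $n$.
\end{ex}

\begin{ex}\label{threshold}
Let $\phi\in(f_1,\ldots,f_k)$ be one of the examples in \cite{MM}. Thus $k=O(n)$, the degrees of the data are bounded, and every representation has doubly exponential degree. We pack the $f_i$ into a single polynomial, as in \cite{Mc}. With two new variables $x,y$ and an integer $t>k$, let
$$
F_1=x^t,\quad F_2=y^t,\quad F_3=\sum_{i=1}^kf_i\,x^iy^{t-i},\quad\Phi=\phi\,(xy)^{t-1}.
$$
Since $F_3$ is integral over $(F_1,F_2)$, the analytic spread is $2$, and $|\Phi|\le C|F|^{2-2/t}$ locally. Modulo $(F_1,F_2)$ we have $x^{t-1-i}y^{i-1}F_3\equiv f_i(xy)^{t-1}$, so $\Phi\in I$. Conversely, the coefficient of $(xy)^{t-1}$ in \eqref{rep} is a representation $\phi=\sum f_iq_i$ in which the $q_i$ are coefficients of $Q_3$. Hence $\deg Q_3$ is doubly exponential in $n$, whereas $d=t+O(1)$.
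\end{ex}

We turn to positive characteristic. A chain of $h$ equations of degree $q$ raises one variable to the power $q^h$. If $q$ is a power of $p$, three such chains raise all the coefficients of a binary form to this power at once. In this way a system like the one in Example~\ref{mp}, but of degree $q^h$, can be built into the equations of the fibers of the blowup.

\begin{proof}[Proof of Theorem~\ref{charp}]
(i) Let $k=3h+1$. The $n$ variables are $w_1,\ldots,w_k$ and $x_j,y_j,z_j$ for $1\le j\le h$. Fix a power $r$ of $p$ with $r\ge n$. Let $q>1$ be any power of $p$, and put $T=q^h$ and $d=qr^2$. Define
$$
A_i=w_i\ \ (i<k),\qquad A_k=0,
$$
$$
H_1=0,\qquad H_i=w_{i-1}\ \ (1<i<k),\qquad H_k=1-w_{k-1}w_k.
$$
The polynomials $E_i=A_i^T-H_i$ are
$$
w_1^T,\quad w_2^T-w_1,\quad\ldots,\quad w_{k-1}^T-w_{k-2},\quad w_{k-1}w_k-1,
$$
and they have no common zero.

Let $g_1,\ldots,g_{\ell-2}$ be the $3h-3$ polynomials
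$$
x_{j+1}-x_j^q,\qquad y_{j+1}-y_j^q,\qquad z_{j+1}-z_j^q,\qquad1\le j<h,
$$
together with $z_1-\sum_iA_ix_1^{i-1}y_1^{k-i}$. Notice that $(w,x_1,y_1,g)$ is a system of polynomial coordinates, and that $w_k$ does not occur in the $g_j$. Put
$$
B=z_h^q-\sum_{i=1}^kH_i\,x_h^{q(i-1)}y_h^{q(k-i)},
$$
and let $F_1,\ldots,F_{\ell+1}$ be the polynomials
$$
g_1^r,\quad\ldots,\quad g_{\ell-2}^r,\quad B^r,\quad x_h^{qr^2},\quad y_h^{qr^2}.
$$
The $g_j$ and $B$ have degree at most $qk\le qr$, so $\deg F_j\le d$. Finally let
$$
\Phi=(g_1\cdots g_{\ell-2}B)^{r-1}\,x_h^{q(r^2-1)}\,y_h^{qb},\qquad b=r^2-1-(r-1)(k-1).
$$
Then $\deg\Phi\le(\ell+1)d\le nd$.

\smallskip
We first verify \eqref{spread}. Write $\xi=x_1^T$ and $\eta=y_1^T$. Modulo $(g)$ we have $x_h^q\equiv\xi$ and $y_h^q\equiv\eta$. Since the Frobenius map is additive, we also have
$$
B\equiv B_0:=\sum_{i=1}^kE_i\,\xi^{i-1}\eta^{k-i}.
$$
Taking $r$-th powers of these congruences we find that
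$$
I=(g_1^r,\ldots,g_{\ell-2}^r,\ B_0^r,\ \xi^{r^2},\ \eta^{r^2}).
$$
Use these generators to embed the fibers of the blowup in $\P^\ell$, and let $U,V$ be the last two homogeneous coordinates. We have
$$
\sum_iE_i^{r^2}(\xi^{r^2})^{i-1}(\eta^{r^2})^{k-i}=(B_0^r)^r\in I^k.
$$
Hence the fiber over a point of $Z$ is contained in the zero set of the form $\sum E_i(w)^{r^2}U^{i-1}V^{k-i}$ of degree $k-1$. This form is not zero for any $w$, so the fiber has dimension at most $\ell-1$.

Next, let $v$ be a real valuation that is nonnegative on the polynomial ring, normalized by $v(I)=1$. Then $v(g_j)$ and $v(B)$ are at least $1/r$, and $v(x_h^q)$ and $v(y_h^q)$ are at least $1/r^2$. Since $2+(r-1)(k-1)\le rk$ and $\ell-1+k\le r$,
$$
v(\Phi)\ge(\ell-1)\frac{r-1}{r}+\frac{r^2-1+b}{r^2}\ge\ell+1-\frac{\ell-1+k}{r}\ge\ell.
$$
Thus $\Phi\in\overline{I^\ell}$.

\smallskip
For the lower bound we substitute
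$$
w_k=1/\tau,\qquad w_i=\tau^{T^{k-1-i}}\quad(i<k).
$$
Then $E_i=0$ for $i\ge2$, and $E_1=\tau^M$ with $M=T^{k-1}=q^{3h^2}$. The $g_j$ get coefficients in $\Bbbk[\tau]$, and the algebra
$$
{\mathcal R}=\Bbbk[\tau][x,y,z]\big/\big(g_1^r,\ldots,g_{\ell-2}^r,\xi^{r^2},\eta^{r^2}\big)
$$
is free over $\Bbbk[\tau]$, with a basis of monomials in $g,x_1,y_1$. In ${\mathcal R}[1/\tau]$ all the $F_j$ vanish, except for
$$
B^r=\tau^{rM}\eta^{r(k-1)}.
$$
Since $(g_1\cdots g_{\ell-2})^{r-1}$ annihilates each $g_j$ in this ring, we also have
$$
\Phi=\tau^{(r-1)M}(g_1\cdots g_{\ell-2})^{r-1}(\xi\eta)^{r^2-1}.
$$
This is $\tau^{(r-1)M}$ times a basis element. In any solution to \eqref{rep}, the cofactor of $B^r$ must therefore have a pole of order at least $M$ at $\tau=0$. So its degree in $w_k$ is at least $M=(d/r^2)^{3h^2}$. As $3h^2=(n-1)^2/12$, part (i) is proved.

\smallskip
(ii) The first case of Proposition~\ref{known}~(i) holds over $\Bbbk$ by Hickel's argument, \cite{Hi}, which we recall. Let $\mathfrak g\subset\Bbbk[z_0,\ldots,z_n]$ be generated by the homogenizations of $G_1,\ldots,G_\ell$, and let $\psi$ be the homogenization of $\Psi\in\overline{(G)^\ell}$. By the refined Bezout theorem, \cite{Fu}, $\mathfrak g$ has order at most $\delta$ at each of its Rees valuations. Hence $z_0^{\ell\delta}\psi\in\overline{\mathfrak g^\ell}$. This ideal is contained in $\mathfrak g$, by the theorem of Lipman and Sathaye, \cite{LS}, for ideals with $\ell$ generators in a regular ring.

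By \eqref{spread}, for each point $x$ the rows of a generic matrix $a$ have no common zero on $X_x$, and then $x\notin Y_a$. Each generic $Y_a$ is cut out as a set by polynomials of degree at most $\delta$. So there are finitely many polynomials $u_i$ of degree at most $\delta$, without common zeros, such that each $u_i$ vanishes on some generic $Y_{a^i}$. Koll\'ar's theorem, \cite{Ko}, gives
$$
1=\sum_iu_i^{\ell\delta}v_i,\qquad\deg(u_i^{\ell\delta}v_i)\le\max(3,\ell\delta^2)^n.
$$
By Lemma~\ref{polar}~(i), $u_i^{\ell\delta}\Phi\in\overline{(a^iF)^\ell}$, and we conclude as in \eqref{pieces} and \eqref{sol}.
\end{proof}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
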